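\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\pmcg}{PMap}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Germ}{Germ}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\vp}{\varphi}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

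\title{Rigidity of small-index subgroups of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ and $S'$ be orientable surfaces of infinite type.
The main theorem states that every abstract isomorphism between subgroups of index less than the continuum in their mapping class groups, or pure mapping class groups, is induced by a homeomorphism between neighborhoods of infinity.
This extends the rigidity theorem of Bavard--Dowdall--Rafi from finite index to the largest possible range of indices.
The subgroups need not be closed or normal, and they may contain no nontrivial power of a Dehn twist.
As a corollary, we classify big mapping class groups up to local isomorphism and up to commensurability of countable index: in both cases the complete invariant is the space of ends, with its subspace of ends accumulated by genus, modulo finitely many punctures.
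We also identify the group of germs of automorphisms of $\mcg(S)$ with the group of germs of homeomorphisms of $S$ at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, surfaces are connected, orientable, and without boundary.
We write $\mcg(S)$ for the mapping class group of $S$ and $\mcg^\pm(S)$ for the extended mapping class group.
The pure mapping class group $\pmcg(S)$ is the subgroup of $\mcg(S)$ fixing every end, and $\pmcg_c(S)$ is the subgroup of compactly supported classes.
When $S$ is of infinite type, the compact-open topology makes $\mcg^\pm(S)$ an uncountable Polish group.

Patel and Vlamis \cite{PV} asked whether the group $\mcg(S)$ determines the surface $S$.
They proved the corresponding statement for $\pmcg(S)$ in finite genus at least 4, and they posed the problem of matching algebraic invariants of these groups with topological invariants of the surface.
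Bavard--Dowdall--Rafi \cite{BDR} then showed that every isomorphism between finite-index subgroups of big mapping class groups is induced by a homeomorphism, as Ivanov \cite{IvanovAut} had done in finite type.

For an uncountable group, finite index is a very restrictive condition.
The stabilizer of a curve, the stabilizer of a puncture, and every other open subgroup of $\mcg(S)$ has countable index.
There can also be many subgroups of countable index that are not open.
For example, Domat \cite{Domat} showed that the closure $\overline{\pmcg_c(S)}$ always has discontinuous homomorphisms onto $\mathbb Q$.
This suggests a stronger form of the rigidity question.

\begin{Question}\label{ques:main}
How much of $S$ is determined by the isomorphism type of a subgroup of countable index in $\mcg(S)$? What are the isomorphisms between such subgroups?
\end{Question}

We answer this question for all surfaces of infinite type.
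Call a subgroup $H<\mcg^\pm(S)$ \emph{thick} if $H\cap\overline{\pmcg_c(S)}$ has index less than $\cont$ in $\overline{\pmcg_c(S)}$.
Every subgroup of index less than $\cont$ in $\mcg^\pm(S)$, $\mcg(S)$, or $\pmcg(S)$ is thick.
A \emph{core} of $S$ is a finite-type subsurface $K$ that is cut off from the rest of $S$ by separating curves, with every complementary component of infinite type (see Section \ref{sec:background}).
We write $V_K$ for the group of mapping classes supported outside $K$.

\begin{Main}\label{thm:main}
Let $S$ and $S'$ be surfaces of infinite type, and let $\Phi\colon H\to H'$ be an abstract isomorphism between thick subgroups of $\mcg^\pm(S)$ and $\mcg^\pm(S')$.
Then there are cores $K\subset S$ and $K'\subset S'$ and a homeomorphism $\vp\colon S\ssm K\to S'\ssm K'$ with the following properties.
\begin{enumerate}
\item $\Phi(h)=\vp h\vp^{-1}$ for all $h$ in a subgroup of $H\cap V_K$ that has countable index in $H$.
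\item For every $h\in H$, the maps $\Phi(h)$ and $\vp h\vp^{-1}$ agree up to isotopy outside some core.
\end{enumerate}
\end{Main}

The bound on the index cannot be raised, since the trivial subgroup has index $\cont$.
One also cannot ask for $\vp$ to be defined on all of $S$, or for $\Phi$ to be geometric on all of $H$ (Example \ref{ex:sharp}).
When $H$ and $H'$ meet the mapping class group of each finite-type subsurface in a large enough group, the same proof does give a global homeomorphism (Proposition \ref{prop:global}); this case contains the theorem of \cite{BDR}.

Theorem \ref{thm:main} gives a complete classification.
Let $\Ends_\infty(S)\subset\Ends(S)$ be the set of ends accumulated by genus.

\begin{MainCor}\label{cor:classification}
For surfaces $S$ and $S'$ of infinite type, the following are equivalent.
\begin{enumerate}
\item $\mcg(S)$ and $\mcg(S')$ have isomorphic subgroups of index less than $\cont$.
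\item $\pmcg(S)$ and $\pmcg(S')$ have isomorphic subgroups of index less than $\cont$.
\item $\mcg(S)$ and $\mcg(S')$ have topologically isomorphic open subgroups.
\item The pairs $(\Ends(S),\Ends_\infty(S))$ and $(\Ends(S'),\Ends_\infty(S'))$ become homeomorphic after finitely many punctures are deleted from each.
\end{enumerate}
\end{MainCor}

It also gives an analog of Ivanov's computation of the abstract commensurator.
Let $\Comm_\omega(G)$ be the group of isomorphisms between countable-index subgroups of a group $G$, where two isomorphisms are identified if they agree on a subgroup of countable index.
This is modeled on the commensurator of a profinite group \cite{BEW}.
Let $\Germ(S)$ be the group of homeomorphisms between complements of cores of $S$, where two are identified if they are isotopic outside some core.
A germ may reverse orientation on some components and not on others.

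\begin{MainCor}\label{cor:germs}
If $S$ is of infinite type, then conjugation defines an isomorphism from $\Germ(S)$ to $\Comm_\omega(\mcg(S))$.
\end{MainCor}

The proofs of rigidity in \cite{IvanovAut,PV,BDR} begin by recognizing powers of Dehn twists.
That step is not available here, because in genus zero a subgroup of countable index may contain no such power (Example \ref{ex:notwists}).
Nor can we assume that $\Phi$ is continuous or that $H$ is open, since automatic continuity fails for many big mapping class groups \cite{Domat}.

Instead we prove that a thick subgroup contains the commutator subgroup of the pure mapping class group of every finite-type subsurface that is far enough out.
This adapts the use of almost disjoint sets in the work of Dixon--Neumann--Thomas \cite{DNT} on the infinite symmetric group.
We then use commutation to detect when two nonelementary subgroups have disjoint supports, and we rebuild the surface from this relation alone.
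Replacing curves by regions follows Brendle--Margalit \cite{BM}, and has been used for big mapping class groups by McLeay \cite{McLeay}.
The recognition of finitely supported classes by the size of their conjugacy classes is due to Bavard--Dowdall--Rafi.
The final step rests on Bowditch's rigidity theorem for the strongly separating curve graph \cite{Bowditch}.

Our results concern isomorphisms only.
They say nothing about homomorphisms whose image has index $\cont$.

\subsection{Outline}
Section \ref{sec:background} fixes notation and states the results we quote.
In Section \ref{sec:small} we find finitely supported elements in thick subgroups and characterize them algebraically.
Section \ref{sec:lattice} is purely topological: it shows that a surface of infinite type is determined by the disjointness relation among its finite-type subsurfaces.
In Section \ref{sec:supports} we recover this relation, near infinity, from a thick subgroup.
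Section \ref{sec:isomorphisms} contains the proofs of Theorem \ref{thm:main} and its corollaries, and the examples.

\section{Background}\label{sec:background}

\subsection{Curves and domains}
A \emph{curve} is an isotopy class of simple closed curves that bound neither a disk nor a once-punctured disk.
We give each surface a hyperbolic metric in which it is a union of geodesic pairs of pants, possibly with cusps, and we represent curves by geodesics.

A \emph{piece} of $S$ is a component of the complement of a finite, possibly empty, set of disjoint curves.
Pieces are open, and we regard them as surfaces in their own right, with a puncture for each boundary component.
A \emph{domain} is a piece of finite type that is not a pair of pants.
For a domain $D$ we write $g(D)$ for its genus and $p(D)$ for its number of punctures, including those coming from boundary components.
If $Y$ is a union of disjoint pieces, $\cD(Y)$ is the set of domains contained in $Y$.
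These notions are topological, so homeomorphisms act on them.
We use two elementary facts.
\begin{enumerate}[(D1)]
\item If a domain $E$ meets a piece $Z$ that is not a pair of pants, then $E$ meets a curve in $Z$, and hence a domain in $Z$.
\item The domains disjoint from finitely many given domains are those lying in the complement of the subsurface that the given domains fill. This complement is a finite union of disjoint pieces.
\end{enumerate}

For a domain $D$, let $P(D)<\pmcg_c(S)$ be the group generated by the Dehn twists about the curves in $D$ and in $\partial D$, and put
\[
N(D)=[P(D),P(D)].
\]
The group $N(D)$ is supported on the closure of $D$ and contains elements restricting to independent pseudo-Anosov classes of $D$.
In particular, $N(D)$ determines $D$.

\subsection{Cores}
Let $S$ be of infinite type.
A domain is \emph{principal} if each of its boundary curves separates $S$ and none of its complementary pieces is a pair of pants.
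A \emph{core} is a principal domain $K$ whose complementary pieces are all of infinite type.
The closures of these pieces are the \emph{tails} of $K$.
Cores exhaust $S$.

The group $V_K$ of classes supported on $S\ssm K$ is the direct product of the mapping class groups of the tails, relative to their boundaries.
The groups $V_K$ are open and form a neighborhood basis of the identity in $\mcg^\pm(S)$.
In particular, they have countable index.
A mapping class is \emph{finitely supported} if it is supported on a core.
Such classes form a countable normal subgroup $\mcg_f(S)$ of $\mcg^\pm(S)$.

\begin{Thm}[Hern\'andez--Morales--Valdez \cite{HMV}]\label{thm:alexander}
A homeomorphism of a surface of infinite type that fixes every curve is isotopic to the identity.
\end{Thm}

\subsection{Surfaces of finite type}
We use the structure theory of subgroups in the following form.

\begin{Thm}[Birman--Lubotzky--McCarthy, McCarthy, Ivanov \cite{BLM,McCarthy,IvanovBook}]\label{thm:structure}
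Let $A$ be a subgroup of the mapping class group of a surface of finite type.
There are a finite-index subgroup $A_0<A$ and a finite set $\sigma$ of disjoint curves such that $A_0$ preserves each curve of $\sigma$, each of its sides, and each complementary piece.
On each piece, $A_0$ induces one of the following:
the trivial group, a cyclic group generated by a pseudo-Anosov class, or a group containing two independent pseudo-Anosov classes.
\end{Thm}

We also use standard properties of pseudo-Anosov classes \cite{Primer,IvanovBook,MM}.
High powers of two independent ones generate a free group whose nontrivial elements are pseudo-Anosov, and the common centralizer of two independent ones is finite.
If $\psi$ is pseudo-Anosov and $c,d$ are curves, then $\psi^n(c)$ and $d$ fill the surface for all large $n$.

A curve in a surface $D$ of finite type is \emph{strongly separating} if it separates $D$ into two domains, which we call its \emph{sides}.
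Let $\mathcal G(D)$ be the graph whose vertices are these curves, with edges for disjointness.

\begin{Thm}[Bowditch \cite{Bowditch}]\label{thm:bowditch}
If $g(D)+p(D)\geq 7$, then every automorphism of $\mathcal G(D)$ is induced by a homeomorphism of $D$.
\end{Thm}

\begin{Lem}\label{lem:bowditch}
If $D$ and $D'$ both satisfy $g+p\geq 7$, then every isomorphism $\mathcal G(D)\to\mathcal G(D')$ is induced by a homeomorphism, which is unique up to isotopy.
\end{Lem}

\begin{proof}
The action of $\mcg^\pm(D)$ on $\mathcal G(D)$ is faithful.
Indeed, its kernel fixes a filling set of curves, so it is a finite normal subgroup, and there is no nontrivial one in this range.
By Theorem \ref{thm:bowditch}, an isomorphism of graphs therefore yields an isomorphism $\mcg^\pm(D)\cong\mcg^\pm(D')$.
Both surfaces satisfy $3g-3+p\geq4$, and in this range isomorphic mapping class groups come from homeomorphic surfaces \cite{Shackleton}.
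Now apply Theorem \ref{thm:bowditch} again.
\end{proof}

\section{Subgroups of small index}\label{sec:small}

A closed subgroup of a Polish group is either open or of index $\cont$, because the coset space is a homogeneous Polish space and so is discrete or perfect.
We use this in both results of this section.

\begin{Lem}\label{lem:product}
Let $G_1,G_2,\dots$ be countable groups, and let $M$ be a subgroup of index less than $\cont$ in $\prod_i G_i$.
Then $M$ contains $[G_i,G_i]$ for some $i$.
\end{Lem}

\begin{proof}
Index the groups by the vertices of the infinite rooted binary tree, and give each $G_i$ the discrete topology.
For an infinite branch $\beta$, let $G_\beta=\prod_{i\in\beta}G_i$ and $M_\beta=M\cap G_\beta$.
The closure of $M_\beta$ has index less than $\cont$ in $G_\beta$, so it is open.
Hence there is $n_\beta$ such that this closure contains $G_i$ for every $i\in\beta$ of depth at least $n_\beta$.

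Uncountably many branches have the same value $n_\beta=n$.
Two of them, $\beta\neq\gamma$, share a vertex $i$ of depth $n$.
The set $F=\beta\cap\gamma$ is finite.
Given $a,b\in G_i$, we can therefore find $x\in M_\beta$ with $x_i=a$ and $x_j=1$ for $j\in F\ssm\{i\}$, and $y\in M_\gamma$ with $y_i=b$.
At every index other than $i$, one of $x$ and $y$ is trivial.
Thus $[a,b]=[x,y]\in M$.
\end{proof}

\begin{Prop}\label{prop:commutators}
If $H<\mcg^\pm(S)$ is thick, then there is a core $K$ such that $N(D)<H$ for every domain $D$ disjoint from $K$.
\end{Prop}

\begin{proof}
Suppose not.
Then we can choose domains $D_1,D_2,\dots$ with disjoint closures, leaving every compact set, such that no $N(D_i)$ lies in $H$.
Taking infinite products of mapping classes defines a homomorphism
\[
\prod_i P(D_i)\longrightarrow\overline{\pmcg_c(S)}.
\]
The preimage of $H$ has index less than $\cont$, which contradicts Lemma \ref{lem:product}.
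\end{proof}

The next statement is proved for finite-index subgroups in \cite{BDR}.

\begin{Prop}\label{prop:finite}
Let $H<\mcg^\pm(S)$ be thick.
An element of $H$ is finitely supported if and only if its conjugacy class in $H$ is countable.
\end{Prop}

\begin{proof}
One direction holds because $\mcg_f(S)$ is countable and normal.
For the other, let $f\in H$, put $G=\overline{\pmcg_c(S)}$, and let $C$ be the closed subgroup of $G$ consisting of the elements that commute with $f$.

Suppose that $C$ is open in $G$.
Then there is a core $K$ such that $f$ commutes with the Dehn twist about every curve in $S\ssm K$, and so fixes all these curves.
It follows that $f$ preserves each tail of $K$.
By Theorem \ref{thm:alexander}, it is isotopic to the identity on the interior of each tail.
Hence $f$ is finitely supported.

So if $f$ is not finitely supported, then $[G:C]=\cont$.
As $[G:H\cap G]<\cont$, the index of $H\cap C$ in $H\cap G$ is $\cont$, and the conjugacy class of $f$ in $H$ is uncountable.
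\end{proof}

\section{The lattice of domains}\label{sec:lattice}

In this section $Y$ and $Y'$ denote finite disjoint unions of pieces, none of which is a pair of pants.
For $\cX\subset\cD(Y)$, let $\cX^\perp$ be the set of domains in $Y$ that are disjoint from every member of $\cX$.
A subset of $\cD(Y)$ is \emph{closed} if it has the form $\cX^\perp$.
It is \emph{finitely generated} if it has the form $\cX^{\perp\perp}$ with $\cX$ finite.
Intersections of closed sets are closed, and $\cU^{\perp\perp}=\cU$ when $\cU$ is closed.

Let $\cL(Y)$ be the set of closed sets.
An \emph{isomorphism} $\Psi\colon\cL(Y)\to\cL(Y')$ is a bijection such that $\Psi$ and $\Psi^{-1}$ preserve inclusion, the operation $\perp$, and finite generation.
Such a map also preserves intersections and the empty set.
Our goal is Proposition \ref{prop:lattice}, which says that isomorphisms come from homeomorphisms.

The difficulty is that annuli and pairs of pants contain no domains, so $\cL(Y)$ does not see them directly.
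For connected $Y$, we call a domain $D\subset Y$ \emph{full} if no curve of $\partial D$ has $D$ on both sides and no component of $Y\ssm\overline D$ is a pair of pants.
Principal domains are full.

\begin{Lem}\label{lem:closure}
Let $Y$ be connected.
Every nonempty finitely generated closed set has the form $\cD(U_1)\sqcup\dots\sqcup\cD(U_r)$ for disjoint full domains $U_k$.
If $D$ is full, then $\{D\}^{\perp\perp}=\cD(D)$.
If $Y$ is of finite type, then every closed set is finitely generated.
\end{Lem}

\begin{proof}
Let $\cX$ be finite and nonempty.
Let $Z_1,\dots,Z_m$ be those complementary pieces of the subsurface filled by $\cX$ that are not pairs of pants.
Then $\cX^\perp=\bigcup_j\cD(Z_j)$ by (D2).
By (D1), $\cX^{\perp\perp}$ consists of the domains lying in the components $U_k$ of $Y\ssm\bigcup_j\overline{Z_j}$.
Each $U_k$ is made of components of the filled subsurface, together with curves and pairs of pants, so it is a domain.
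Every curve of $\partial U_k$ has some $Z_j$ on its other side, so $U_k$ is full.
This proves the first claim, and the case $\cX=\{D\}$ gives the second.
For the third, in finite type any set of domains fills the same subsurface as one of its finite subsets.
\end{proof}

\subsection{Connectedness}

\begin{Lem}\label{lem:mix}
Let $Z\subset Y$ be a piece such that $\cD(Z)$ is closed.
Let $\cU_1$ and $\cU_2$ be closed sets with $\cU_1\subset\cU_2^\perp$, both meeting $\cD(Z)$.
Then some nonempty closed subset of $\cD(Z)$ meets neither $\cU_1$ nor $\cU_2$.
\end{Lem}

\begin{proof}
For $i=1,2$, choose $D_i\in\cU_i\cap\cD(Z)$ and a curve $c_i$ in $D_i$.
The closed set $\cV=\{D_1\}^{\perp\perp}$ lies in $\cU_1\cap\cD(Z)$.
By Lemma \ref{lem:closure}, there is a domain $Z_0\subset Z$ that contains $D_2$ and every member of $\cV$.
Choose $\psi\in P(Z_0)$ that is pseudo-Anosov on $Z_0$, and choose $n$ so that $\psi^n(c_2)$ fills $Z_0$ with each of $c_1$ and $c_2$.

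The set $\psi^n(\cV)$ is closed, and its members lie in $Z_0$ and are disjoint from $\psi^n(c_2)$.
Hence each of them meets both $c_1$ and $c_2$.
On the other hand, the members of $\cU_1$ miss $c_2$ and the members of $\cU_2$ miss $c_1$.
\end{proof}

Say that a closed set $\cU$ \emph{splits} if it has nonempty closed subsets $\cU_1$ and $\cU_2$, with $\cU_1\subset\cU_2^\perp$, such that every nonempty closed subset of $\cU$ meets one of them.
This property is preserved by isomorphisms.

\begin{Lem}\label{lem:split}
Let $\Psi\colon\cL(Y)\to\cL(Y')$ be an isomorphism.
\begin{enumerate}
\item If $Z_1,\dots,Z_r$ are disjoint pieces other than pairs of pants and $\cU=\bigsqcup_i\cD(Z_i)$ is closed, then $\cU$ splits if and only if $r\geq2$.
\item There is a bijection $Y_i\mapsto Y_i'$ between the components of $Y$ and $Y'$ such that $\Psi$ restricts to isomorphisms $\cL(Y_i)\to\cL(Y_i')$. It preserves the property of being of infinite type.
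\item If $Y$ and $Y'$ are connected, there is a bijection $D\mapsto D'$ between their full domains such that $\Psi(\cD(D))=\cD(D')$. For each full $D$, the map $\Psi$ restricts to an isomorphism $\cL(D)\to\cL(D')$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $r\geq2$, then $\cU$ is the union of the closed sets $\cU_1=\cU\cap\cD(Z_1)^\perp$ and $\cU_2=\cU\cap\cU_1^\perp=\cD(Z_1)$, so it splits.
If $r=1$, it does not split, by Lemma \ref{lem:mix}.

(2) Consider the closed sets $\cU$ such that every nonempty closed set meets $\cU$ or $\cU^\perp$.
Any union of the sets $\cD(Y_i)$ is of this kind.
Conversely, suppose a closed set $\cU$ meets $\cD(Y_i)$ but does not contain it.
Then $\cU^\perp$ also meets $\cD(Y_i)$, since $\cU=\cU^{\perp\perp}$, and Lemma \ref{lem:mix} shows that $\cU$ is not of this kind.
So the sets $\cD(Y_i)$ are the minimal nonempty closed sets of this kind, and $\Psi$ matches them with the sets $\cD(Y_j')$.
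By Lemma \ref{lem:closure}, $Y_i$ is of finite type exactly when $\cD(Y_i)$ is finitely generated.

(3) By (1) and Lemma \ref{lem:closure}, the sets $\cD(D)$ with $D$ full are the nonempty finitely generated closed sets that do not split.
For such a $D$, the operation $\perp$ of $\cL(D)$ is $\cU\mapsto\cU^\perp\cap\cD(D)$.
The members of $\cL(D)$ are the values of this operation on the members of $\cL(Y)$ contained in $\cD(D)$.
Both descriptions are preserved by $\Psi$.
\end{proof}

\subsection{Recovering the surface}

Call a domain \emph{large} if it contains 32 pairwise disjoint domains.
By Euler characteristic, a large domain has $g+p\geq17$.
A domain $D$ is large exactly when $\cL(D)$ has 32 nonempty members, each contained in the $\perp$ of each of the others.
So largeness is preserved by isomorphisms.

\begin{Prop}\label{prop:finitetype}
Let $D$ be a large domain, $D'$ a domain, and $\Psi\colon\cL(D)\to\cL(D')$ an isomorphism.
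There is a homeomorphism $\vp\colon D\to D'$, unique up to isotopy, such that $\Psi(\cD(U))=\cD(\vp(U))$ for every side $U$ of a strongly separating curve.
\end{Prop}

\begin{proof}
In this proof, the words ``full'' and ``closed'' and the operation $\perp$ refer to $D$.
Consider pairs $\{U,V\}$ of full domains with $\cD(U)^\perp=\cD(V)$.
In such a pair, $U$ and $V$ are the two complementary pieces of their common boundary, and every boundary curve has $U$ on one side and $V$ on the other.
The sides of a strongly separating curve form such a pair.
We claim that the common boundary is a single curve if and only if both $U$ and $V$ satisfy the following condition, stated here for $U$.
\begin{itemize}
\item[($*$)] For every full domain $E\supset U$, the set $\cD(E)\cap\cD(U)^\perp$ does not split.
\end{itemize}

Suppose the boundary is a single curve.
Then $E\ssm\overline U$ is connected or empty for every $E\supset U$, so ($*$) follows from Lemma \ref{lem:split}(1).
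The same applies to $V$.

Suppose instead that the boundary contains two curves $b_1$ and $b_2$.
We have
\[
g(D)+p(D)\leq g(U)+p(U)+g(V)+p(V),
\]
so we may assume that $g(V)+p(V)\geq8$.
Refer to the handles and punctures of $V$ as its units; two of the units correspond to $b_1$ and $b_2$.
Choose disjoint separating curves $d_1$ and $d_2$ in $V$ such that $d_i$ cuts off a piece $V_i$ containing the unit $b_i$ and two further units.
The piece $V_0$ between $d_1$ and $d_2$ contains at least two units, so $V_0$, $V_1$, and $V_2$ are all domains.
Then $E=D\ssm\overline{V_0}$ is a full domain containing $U$, and
\[
\cD(E)\cap\cD(U)^\perp=\cD(V_1)\sqcup\cD(V_2).
\]
This set splits, so ($*$) fails for $U$. This proves the claim.

The domain $D'$ is also large, so the claim applies to it as well.
By Lemma \ref{lem:split}(3), $\Psi$ induces a bijection $c\mapsto c'$ between the strongly separating curves of $D$ and $D'$ that carries sides to sides.
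Two distinct strongly separating curves are disjoint exactly when a side of one is disjoint from a side of the other.
The bijection is therefore an isomorphism $\mathcal G(D)\to\mathcal G(D')$.
By Lemma \ref{lem:bowditch}, it is induced by a homeomorphism $\vp$ that is unique up to isotopy.

It remains to check that $\Psi$ and $\vp$ match the two sides of a curve $c$ in the same way.
One side $V$ of $c$ has $g(V)+p(V)\geq8$, so it contains a strongly separating curve $d\neq c$ of $D$ together with a side of $d$.
Both $\vp(V)$ and the domain corresponding to $V$ under $\Psi$ are the side of $c'$ that contains $d'$.
\end{proof}

\begin{Lem}\label{lem:principal}
Let $Y$ be connected and of infinite type.
A homeomorphism of $Y$ that fixes every principal domain is isotopic to the identity.
\end{Lem}

\begin{proof}
Let $E$ be a large core of $Y$.
The sides of the strongly separating curves of $E$ are principal in $Y$.
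So the homeomorphism preserves $E$ and acts trivially on $\mathcal G(E)$, and by Lemma \ref{lem:bowditch} it fixes every curve in $E$.
Large cores exhaust $Y$, so Theorem \ref{thm:alexander} applies.
\end{proof}

\begin{Prop}\label{prop:lattice}
Let $Y$ and $Y'$ be connected and of infinite type, and let $\Psi\colon\cL(Y)\to\cL(Y')$ be an isomorphism.
There is a homeomorphism $\vp\colon Y\to Y'$ such that $\Psi(\cD(D))=\cD(\vp(D))$ for every principal domain $D$.
\end{Prop}

\begin{proof}
Exhaust $Y$ by large cores $E_1\subset E_2\subset\cdots$ such that every curve of $\partial E_n$ is strongly separating in $E_{n+1}$.
Let $E_n'$ be the full domain corresponding to $E_n$ under $\Psi$.
Lemma \ref{lem:split}(3) and Proposition \ref{prop:finitetype} give homeomorphisms $\vp_n\colon E_n\to E_n'$.

Let $D$ be a principal domain whose boundary curves are all strongly separating in $E_n$.
Then $\cD(D)=\bigcap_c\cD(U_c)$, where $c$ runs over $\partial D$ and $U_c$ is the side of $c$ in $E_n$ that contains $D$.
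Since $\Psi$ preserves intersections,
\begin{equation}\label{eq:principal}
\Psi(\cD(D))=\cD(\vp_n(D)).
\end{equation}

Apply \eqref{eq:principal} in $E_{n+1}$, first to $D=E_n$ and then to the sides of the strongly separating curves of $E_n$.
The first application shows that $\vp_{n+1}(E_n)=E_n'$.
The second, together with the uniqueness in Proposition \ref{prop:finitetype}, shows that the restriction of $\vp_{n+1}$ to $E_n$ is isotopic to $\vp_n$.
After successive isotopies, we may assume that $\vp_{n+2}$ agrees with $\vp_{n+1}$ on the closure of $E_n$ for every $n$.
These maps assemble to a homeomorphism $\vp$ from $Y$ onto $\bigcup_nE_n'$.

Every full domain of $Y'$ corresponds to a full domain of $Y$, which lies in some $E_n$.
Hence $\bigcup_nE_n'=Y'$.
Finally, any given principal domain satisfies the hypothesis of \eqref{eq:principal} for all large $n$.
\end{proof}

\section{Supports}\label{sec:supports}

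Let $S$ be of infinite type, and let $A<\mcg_f(S)$ be finitely generated.
Define $R(A)$ to be the set of domains $D$ with the following property: some finite-index subgroup of $A$ preserves $D$ and induces on it a group containing two independent pseudo-Anosov classes.

The group $A$ is supported on a core, so it embeds in the mapping class group of a larger core and Theorem \ref{thm:structure} applies.
The members of $R(A)$ are exactly the pieces of the third kind in that theorem.
In particular, $R(A)$ is a finite set of disjoint domains.
We have $R(hAh^{-1})=h(R(A))$ for all $h\in\mcg^\pm(S)$.
For each domain $D$ there is a finitely generated $A<N(D)$ with $R(A)=\{D\}$.

Write $A\perp B$ if there are finite-index subgroups $A_0<A$ and $B_0<B$ such that every element of $[A_0,A_0]$ commutes with every element of $[B_0,B_0]$.
This is a purely algebraic relation.

\begin{Lem}\label{lem:perp}
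For finitely generated subgroups $A$ and $B$ of $\mcg_f(S)$, we have $A\perp B$ if and only if every domain in $R(A)$ is disjoint from every domain in $R(B)$.
\end{Lem}

\begin{proof}
We may always shrink $A_0$ and $B_0$, so assume that they are as in Theorem \ref{thm:structure}.

Each element of $A_0$ is a product of commuting factors supported on the closures of the pieces.
On a piece that is not in $R(A)$, these factors lie in a central extension of a cyclic group, which is abelian.
So $[A_0,A_0]$ is supported on the closures of the domains in $R(A)$, and likewise for $B$.
Thus disjointness implies $A\perp B$.

Conversely, suppose that $[A_0,A_0]$ and $[B_0,B_0]$ commute, and let $D\in R(A)$ and $E\in R(B)$.
The group that $A_0$ induces on $D$ contains a nonabelian free group whose nontrivial elements are pseudo-Anosov.
Hence there are $a,a'\in[A_0,A_0]$ whose restrictions to $D$ are independent pseudo-Anosov classes.
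In the same way, there is $b\in[B_0,B_0]$ that is pseudo-Anosov on $E$.

Since $b$ commutes with $a$, it permutes the pseudo-Anosov components of $a$, and so a power of $b$ preserves $D$.
The restriction of this power to $D$ commutes with the restrictions of $a$ and $a'$, so it has finite order.
Thus some nontrivial power of $b$ fixes every curve in $D$.
But no curve that meets $E$ is fixed by a nontrivial power of $b$.
By (D1), $D$ and $E$ are disjoint.
\end{proof}

Near a core, a thick subgroup can be quite arbitrary.
The next proposition discards that part of the surface, in a way that is compatible with a given isomorphism.

\begin{Prop}\label{prop:localize}
Let $\Phi\colon H\to H'$ be an isomorphism between thick subgroups of $\mcg^\pm(S)$ and $\mcg^\pm(S')$.
There are finite disjoint unions of pieces $Y\subset S$ and $Y'\subset S'$, each containing the complement of a core, and an isomorphism $\Psi\colon\cL(Y)\to\cL(Y')$ such that
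\[
\Psi\circ h=\Phi(h)\circ\Psi
\]
whenever $h\in H$ preserves $Y$ and $\Phi(h)$ preserves $Y'$.
\end{Prop}

\begin{proof}
Let $\cA$ be the set of finitely generated subgroups $A<H\cap\mcg_f(S)$ with $R(A)\neq\emptyset$, and define $\cA'$ in the same way.
By Lemma \ref{lem:perp}, $R(A)\neq\emptyset$ exactly when $A\perp A$ fails.
Together with Proposition \ref{prop:finite}, this shows that $\Phi$ induces a bijection $\cA\to\cA'$ preserving $\perp$.

Let $K$ be a core given by Proposition \ref{prop:commutators}.
We construct a finite set $\cF_1\subset\cA$ such that, whenever $A\in\cA$ satisfies $A\perp F$ for all $F\in\cF_1$, every domain of $R(A)$ is disjoint from $K$.

For each curve $c$ of $\partial K$, choose a domain $C$ outside $K$ that has $c$ as a boundary curve, and put into $\cF_1$ a group $F<N(C)$ with $R(F)=\{C\}$.
A domain disjoint from all these $C$ misses $\partial K$, so it lies inside $K$ or is disjoint from $K$.
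Now suppose that some $A\in\cA$ is in the relation $\perp$ with all the groups chosen so far, and that $R(A)$ contains a domain inside $K$.
Then add $A$ to $\cF_1$, and repeat.
The domains inside $K$ that arise in this way are pairwise disjoint, so the process stops.

Construct $K'$ and $\cF_1'\subset\cA'$ in the same way, and put
\[
\cF=\cF_1\cup\Phi^{-1}(\cF_1'),\qquad \cO=\{A\in\cA: A\perp F\text{ for all }F\in\cF\}.
\]
By (D2), the domains disjoint from $K$ and from the members of every $R(F)$, for $F\in\cF$, form a set $\cD(Y)$.
Here $Y$ is a finite disjoint union of pieces other than pairs of pants, and it contains the complement of a core.
By the choice of $\cF_1$ and Lemma \ref{lem:perp},
\[
\cO=\{A\in\cA:R(A)\subset\cD(Y)\}.
\]
By the choice of $K$, for each $D\in\cD(Y)$ there is $A\in\cO$ with $R(A)=\{D\}$.
The same statements hold for $\Phi(\cO)$ and a union of pieces $Y'\subset S'$.

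Use the relation $\perp$ on $\cO$ to define closed and finitely generated subsets of $\cO$, as in Section \ref{sec:lattice}.
By the last paragraph and Lemma \ref{lem:perp}, the map
\[
\cU\longmapsto\{A\in\cO:R(A)\subset\cU\}
\]
is a bijection from $\cL(Y)$ to the set of closed subsets of $\cO$.
It preserves inclusion, $\perp$, and finite generation in both directions.
The same holds for $Y'$, so $\Phi$ induces an isomorphism $\Psi$.
If $h$ preserves $Y$, then conjugation by $h$ preserves $\cO$ and induces the natural action of $h$ on $\cL(Y)$.
This gives the last assertion.
\end{proof}

\section{Isomorphisms}\label{sec:isomorphisms}

We first record a consequence of Lemma \ref{lem:principal}.

\begin{Lem}\label{lem:far}
Suppose that two homeomorphisms from the complement of a core of $S$ to complements of cores of $S'$ take the same value on every domain outside some core $K$.
Then they are isotopic on the interior of each tail of $K$.
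\end{Lem}

\begin{proof}
A tail is exhausted by the domains in it, so the two maps send it to the same subsurface, up to isotopy.
Apply Lemma \ref{lem:principal} to the composition of one map with the inverse of the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$, $Y'$, and $\Psi$ be as in Proposition \ref{prop:localize}.
By Lemma \ref{lem:split}(2), the infinite-type components $Y_1,\dots,Y_r$ of $Y$ correspond to the infinite-type components $Y_1',\dots,Y_r'$ of $Y'$.
Proposition \ref{prop:lattice} gives homeomorphisms $\vp_i\colon Y_i\to Y_i'$.

Finitely many punctures of $Y_i$ and of $Y_i'$ come from boundary curves.
Choose a core $E_i$ of $Y_i$ so that these are all punctures of $E_i$ and of $\vp_i(E_i)$, respectively.
The tails of the cores $E_i$ are then closed subsurfaces of $S$, each with one boundary curve, and together they are the tails of a core $K$ of $S$.
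Their images are likewise the tails of a core $K'$ of $S'$.
So the maps $\vp_i$ restrict to a homeomorphism $\vp\colon S\ssm K\to S'\ssm K'$.

Put
\[
H_0=H\cap V_K\cap\Phi^{-1}(H'\cap V_{K'}).
\]
This subgroup has countable index in $H$.
Let $h\in H_0$.
Then $h$ preserves each component of $Y$, and $\Phi(h)$ preserves each component of $Y'$, so $\Psi\circ h=\Phi(h)\circ\Psi$.
By Proposition \ref{prop:lattice}, the mapping classes $\Phi(h)$ and $\vp_ih\vp_i^{-1}$ of $Y_i'$ agree on all principal domains.
By Lemma \ref{lem:principal}, they are equal.

Both $\Phi(h)$ and $\vp h\vp^{-1}$ lie in $V_{K'}$.
The group $V_{K'}$ is the product of the groups $V_{\vp_i(E_i)}<\mcg(Y_i')$, so it embeds in $\prod_i\mcg(Y_i')$.
Therefore $\Phi(h)=\vp h\vp^{-1}$, which proves (1).

For (2), note that $H_0$ is thick.
Fix $h\in H$.
By Proposition \ref{prop:commutators}, for every domain $D$ outside a suitable core, both $N(D)$ and $N(h(D))=hN(D)h^{-1}$ lie in $H_0$.
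Applying $\Phi$ and using (1), we get
\[
N(\vp h(D))=\Phi(h)\,N(\vp(D))\,\Phi(h)^{-1}=N(\Phi(h)\vp(D)).
\]
So $\vp h(D)=\Phi(h)\vp(D)$ for all such $D$, and Lemma \ref{lem:far} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
Open subgroups have countable index, so (3) implies (1).
If (1) or (2) holds, then Theorem \ref{thm:main} gives a homeomorphism $S\ssm K\to S'\ssm K'$.
Removing a core deletes only finitely many punctures from the space of ends, so (4) holds.

Assume (4).
In each surface, remove a finite-type subsurface with one boundary component that contains the punctures to be deleted, and all of the genus if the genus is finite.
What remains are two surfaces with one boundary component, the same genus, and homeomorphic pairs of end spaces.
They are homeomorphic by the classification of surfaces \cite{Richards}.
Restricting further, we obtain cores $K$ and $K'$ and a homeomorphism $S\ssm K\to S'\ssm K'$.
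Conjugation by it is a topological isomorphism $V_K\to V_{K'}$ that carries pure classes to pure classes.
This gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:germs}]
A homeomorphism $S\ssm K\to S\ssm K'$ conjugates $V_K$ to $V_{K'}$, and this defines a homomorphism $\Germ(S)\to\Comm_\omega(\mcg(S))$.
It is surjective by Theorem \ref{thm:main}(1).
Suppose that conjugation by $\vp$ is the identity on a subgroup of countable index.
By Proposition \ref{prop:commutators}, $N(\vp(D))=N(D)$ for all domains $D$ outside some core.
Hence $\vp$ fixes these domains, and it is trivial in $\Germ(S)$ by Lemma \ref{lem:far}.
\end{proof}

Under a further hypothesis, no core has to be discarded.

\begin{Prop}\label{prop:global}
In the setting of Theorem \ref{thm:main}, suppose that $H$ contains a finite-index subgroup of $N(D)$ for every domain $D\subset S$, and that $H'$ has the same property in $S'$.
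Then there is a homeomorphism $\vp\colon S\to S'$ such that $\Phi(h)=\vp h\vp^{-1}$ for all $h\in H$.
\end{Prop}

\begin{proof}
For every domain $D$ of $S$ there is now $A\in\cA$ with $R(A)=\{D\}$, and likewise in $S'$.
So the proof of Proposition \ref{prop:localize} works with $\cF=\emptyset$, $Y=S$, and $Y'=S'$.
Let $\vp$ be given by Proposition \ref{prop:lattice}.
For each $h\in H$, the classes $\Phi(h)$ and $\vp h\vp^{-1}$ agree on all principal domains, so they are equal by Lemma \ref{lem:principal}.
\end{proof}

Proposition \ref{prop:global} applies to finite-index subgroups of $\mcg(S)$ and $\pmcg(S)$, where it is the theorem of \cite{BDR}.
It also applies to the kernel of any homomorphism, continuous or not, from one of these groups to a countable abelian group.

We end with the examples mentioned in the introduction.

\begin{Ex}\label{ex:notwists}
Let $S$ be of infinite type and genus zero.
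For each finite set $\lambda$ of ends, forgetting the other ends gives a homomorphism from $\pmcg(S)$ to the pure mapping class group of a finitely punctured sphere $S_\lambda$ \cite{PV}.
Together these give a homomorphism from $\pmcg(S)$ to the rational vector space
\[
W=\prod_\lambda H_1(\pmcg(S_\lambda);\mathbb Q).
\]
Every Dehn twist has nonzero image in $W$, as one sees by choosing $\lambda$ with two ends on each side of the curve.
The images of the Dehn twists span a countable subspace.
Compose with a linear projection of $W$ onto this subspace.
The kernel of the composition has countable index in $\pmcg(S)$ and contains no nontrivial power of a Dehn twist.
\end{Ex}

\begin{Ex}\label{ex:sharp}
By Corollary \ref{cor:classification}, the mapping class groups of closed surfaces of different genera, each with a Cantor set removed, have isomorphic open subgroups.
So $\vp$ need not extend to $S$.

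Next, let $K$ be a core containing a domain $D$, and let $F<N(D)$ be a nonabelian free group whose nontrivial elements are pseudo-Anosov on $D$.
Then $H=F\times V_K$ is an open subgroup of $\mcg(S)$.
Take $F$ of infinite rank.
It has uncountably many automorphisms, and each extends to $H$ by the identity on $V_K$.
Only countably many of them can be induced by homeomorphisms of $S$, because such a homeomorphism preserves $D$ and its action on $F$ depends only on its restriction to $D$.
So in Theorem \ref{thm:main}(1) it is necessary to pass to a subgroup of $H$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{BEW} Y.~Barnea, M.~Ershov, and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5381--5417.

\bibitem{BDR} J.~Bavard, S.~Dowdall, and K.~Rafi, \emph{Isomorphisms between big mapping class groups}, Int. Math. Res. Not. IMRN (2020), no.~10, 3084--3099.

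\bibitem{BLM} J.~S. Birman, A.~Lubotzky, and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{Bowditch} B.~H. Bowditch, \emph{Rigidity of the strongly separating curve graph}, Michigan Math. J. \textbf{65} (2016), 813--832.

\bibitem{BM} T.~E. Brendle and D.~Margalit, \emph{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. \textbf{32} (2019), 1009--1070.

\bibitem{DNT} J.~D. Dixon, P.~M. Neumann, and S.~Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. \textbf{18} (1986), 580--586.

\bibitem{Domat} G.~Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix by R.~Dickmann and G.~Domat, Math. Res. Lett. \textbf{29} (2022), 691--726.

\bibitem{Primer} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

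\bibitem{HMV} J.~Hern\'andez~Hern\'andez, I.~Morales, and F.~Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. \textbf{68} (2019), 743--753.

\bibitem{IvanovBook} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs, vol.~115, American Mathematical Society, 1992.

\bibitem{IvanovAut} N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

\bibitem{MM} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{McCarthy} J.~McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. \textbf{291} (1985), 583--612.

\bibitem{McLeay} A.~McLeay, \emph{The mapping class group of the Cantor tree has only geometric normal subgroups}, arXiv preprint (2020).

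\bibitem{PV} P.~Patel and N.~G. Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. \textbf{18} (2018), 4109--4142.

\bibitem{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{Shackleton} K.~J. Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. \textbf{230} (2007), 217--232.

\end{thebibliography}

\end{document}
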